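\documentclass[12pt]{article}
\usepackage[left=2.5cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\mE{{\mathscr E}}
\def\C{{\mathbb C}}
\def\bl{\smallskip\noindent$\bullet$\ \ }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}\ \ }

\title{A short proof of the Belishev--Korikov stability theorem
for the DN-map of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mE:M\to\C^n$ be a holomorphic immersion of a compact Riemann surface
bounded by a circle. A theorem of Belishev and Korikov says that every
surface $M'$ with the same boundary and genus, and with a DN-map close to
that of $M$, has a holomorphic immersion $\mE'$ whose image is close to
$\mE(M)$ in the Hausdorff distance. We prove it in half a page, by showing
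that the infimum of these distances is zero for every $M'$. We also give a
short independent proof of the stronger statement in which $\mE'$ must be
close to $\mE$ on the boundary. Neither proof estimates anything near the
boundary.
\end{abstract}

\noindent{\bf Key words:} Dirichlet-to-Neumann map, stability, holomorphic
immersions, Hausdorff distance, Riemann--Roch theorem.

\noindent{\bf MSC:} 35R30, 30F15, 30F10.

\section{Introduction}

\subsubsection*{Statement}

\bl By a {\it surface} we mean a smooth compact connected oriented
two-dimensional Riemannian manifold bounded by a circle $\Gamma$. All
surfaces below share $\Gamma$, together with its length element and
orientation. The {\it DN-map} of a surface $M$ is
$\Lambda\eta=\partial_\nu u|_\Gamma$, where $u$ is the harmonic extension of
$\eta$ and $\nu$ is the outward unit normal. Primes mark the objects that
belong to a second surface $M'$.

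\bl Lassas and Uhlmann \cite{LU} proved that $\Lambda$ determines $M$ up to
conformal equivalence. Other approaches are due to Belishev \cite{B} and to
Henkin and Michel \cite{HM}. An arbitrarily small change of $\Lambda$ can
raise the genus \cite{K1}, so stability is studied with the genus fixed.
Accordingly, we fix $M$, denote its genus by $q$, and let $\mathbb M_t$ be the
set of surfaces $M'$ of genus $q$ such that
\begin{equation}\label{close}
\|\Lambda'-\Lambda\|_{H^1(\Gamma)\to L_2(\Gamma)}\leqslant t.
\end{equation}

The first stability result in this setting is Theorem \ref{T1} below, from
\cite{BK}. Its proof there uses a special class of embeddings, rectifying
coordinates, and estimates of Cauchy integrals and their derivatives near the
contour. The same scheme was later developed to give stability in the
Teichm\"uller distance \cite{BKT} and quantitative estimates \cite{K2}.

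\subsubsection*{Holomorphic immersions}

The metric and the orientation make $M$ a Riemann surface. Holomorphic maps on
$M$ are understood to be smooth up to $\Gamma$. Such a map $\mE:M\to\C^n$ is
an {\it immersion} if $d\mE$ vanishes nowhere on $M$, the boundary included.
We write $d_H$ for the Hausdorff distance between compact subsets of $\C^n$.

Gunning and Narasimhan \cite{GN} proved that every noncompact connected
Riemann surface carries a holomorphic function without critical points.
Attaching an open collar to a surface and extending its metric, we obtain:
\begin{equation}\label{GN}
\text{every surface $M'$ has a holomorphic immersion } f:M'\to\C.
\end{equation}

\subsubsection*{Main result}

\begin{theorem}[\cite{BK}, Theorem 1]\label{T1}
For each $n\geqslant1$ and each holomorphic immersion $\mE:M\to\C^n$,
$$
\lim_{t\to0}\ \sup_{M'\in\mathbb M_t}\ \inf_{\mE'}\
d_H\big(\mE'(M'),\mE(M)\big)=0,
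$$
where $\mE'$ ranges over the holomorphic immersions $M'\to\C^n$.
\end{theorem}

\bl Section \ref{S2} is a complete proof of Theorem \ref{T1}. We squeeze $M'$
onto a segment by a logarithm and then wind the segment through $\mE(M)$ by a
polynomial. This shows that the infimum is {\it zero} for every $M'$, whatever
its DN-map or genus.

\bl Thus Theorem \ref{T1}, as formulated, does not depend on (\ref{close}).
The construction in \cite{BK} aims at more, since it keeps $\mE'$ close to
$\mE$ on $\Gamma$. We prove that version too.

\begin{theorem}\label{T2}
For each holomorphic immersion $\mE:M\to\C^n$, $n\geqslant1$, and each
$\varepsilon>0$ there is $t>0$ such that every $M'\in\mathbb M_t$ has a
holomorphic immersion $\mE':M'\to\C^n$ with
\begin{equation}\label{both}
\|\mE'-\mE\|_{H^1(\Gamma)}<\varepsilon,\qquad
d_H\big(\mE'(M'),\mE(M)\big)<\varepsilon.
\end{equation}
\end{theorem}

Theorem \ref{T2} implies Theorem \ref{T1} again. Its proof, in Sections
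\ref{S3} and \ref{S4}, is independent of Section \ref{S2}. We close $M$ and
$M'$ with one and the same disc and compare the meromorphic functions with a
single pole in that disc. These form spaces of equal finite dimension, and
(\ref{close}) makes the spaces close. Critical points are excluded by counting
zeros in the disc. Finally, a limit point of the images either lies on
$\mE(\Gamma)$, where there is nothing to prove, or is handled by the argument
principle with a denominator bounded away from zero.

No result of \cite{BK} is used. In particular, we work only with the norm
(\ref{close}). In \cite{BK} it is replaced by the $H^3\to H^2$ norm, which is
not equivalent to it on general first-order pseudo-differential operators.

\bl Several ideas come from earlier work. Section \ref{S2} is close in spirit
to the constructions of holomorphic maps with dense images in \cite{W} and
\cite[Section 10]{AF}. The boundary form of the Cauchy--Riemann equations
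underlies \cite{B}, and carrying holomorphic traces from $M$ to $M'$ by a
projection is an idea of \cite{BK}. Describing a closed surface by Laurent
series on a circle is Krichever's construction, see \cite{SW}. Capping and the
Riemann--Roch theorem appear in work on the Calder\'on problem, for example
\cite{Sh}. Recovering hyperplane sections of a curve from boundary integrals
is a classical device \cite{HL,HM}, and \cite{BK} uses it for one-point
sections.

\section{The infimum is zero}\label{S2}

Theorem \ref{T1} is the case $K=\mE(M)$ of the following statement.

\begin{proposition}\label{P}
Let $M'$ be any surface and $K\subset\C^n$ a nonempty path-connected compact
set. For each $\varepsilon>0$ there is a holomorphic immersion
$\mE':M'\to\C^n$ with $d_H(\mE'(M'),K)<3\varepsilon$.
\end{proposition}

\begin{proof}
{\bf 1.}\ \ Take a path $\sigma:[0,1]\to K$ through all points of a finite
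$\varepsilon$-net of $K$. The Weierstrass theorem gives a polynomial map
$P:\C\to\C^n$ with $|P-\sigma|<\varepsilon$ on $[0,1]$. The curve
$\partial_zP([0,1])$ has measure zero in $\C^n$. Replacing $P(z)$ by
$P(z)-az$, with a small vector $a$ off this curve, we keep the inequality and
make $\partial_zP\ne0$ on $[0,1]$, hence on a neighborhood $U\subset\C$ of
$[0,1]$. Moreover, $d_H(P([0,1]),K)<2\varepsilon$.

\step2 Take $f$ from (\ref{GN}) and a point $x_0$ where $\Re f$ is minimal.
After subtracting a constant, $f(x_0)=0$ and $\Re f\geqslant0$. With the
principal branch of the logarithm, put
$$
h_s=-\frac1s\,\log\big(f+e^{-s}\big),\qquad s>0.
$$
This is a holomorphic immersion $M'\to\C$. Since
$\Re(f+e^{-s})\geqslant e^{-s}$ and $\max|f|>0$, we have
$$
|\Im h_s|\leqslant\frac{\pi}{2s},\qquad
\max\Re h_s=h_s(x_0)=1,\qquad
\min\Re h_s=-\frac1s\log\max|f+e^{-s}|\underset{s\to\infty}{\longrightarrow}0.
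$$
As $M'$ is connected, $\Re h_s$ takes all intermediate values. Therefore
$d_H(h_s(M'),[0,1])\to0$.

\step3 For large $s$ we have $h_s(M')\subset U$, so $\mE'=P\circ h_s$ is an
immersion. Since $P$ is uniformly continuous on bounded sets, also
$d_H(\mE'(M'),P([0,1]))<\varepsilon$ for large $s$.
\end{proof}

{\it Theorem \ref{T1} is proved.} The remaining sections concern
Theorem \ref{T2}.

\section{Closeness on the boundary}\label{S3}

\subsubsection*{Preliminaries}

\bl Multiply all metrics by one constant so that $\Gamma$ has length $2\pi$,
and let $\theta$ be the positively oriented arc length. Functions are
complex-valued, $H^s=H^s(\Gamma)$, and $\Lambda$ is extended by complex
linearity. Put
$$
D=\Lambda+i\partial_\theta,\qquad D'=\Lambda'+i\partial_\theta.
$$
A smooth $\eta$ is the trace of a holomorphic function on $M$ if and only if
$D\eta=0$. Necessity is the Cauchy--Riemann equation on $\Gamma$. For
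sufficiency, let $u$ be the harmonic extension of $\eta$. The Green and Stokes
formulas give
$$
\int_\Gamma (D\eta)\,\bar\eta\,d\theta
=\int_M|\nabla u|^2\,dS+i\int_M d\bar u\wedge du
=4\int_M|\partial_{\bar z}u|^2\,dx\,dy,
$$
where the last integrand is written in local holomorphic coordinates
$z=x+iy$.

The DN-map is a classical pseudo-differential operator with principal symbol
$|\xi|$, see \cite{LeeU}. Hence
\begin{equation}\label{TR}
D=T+R,\qquad Te^{ik\theta}=(|k|-k)e^{ik\theta},\qquad
R\ \text{is bounded on each }H^s.
\end{equation}
We use (\ref{TR}) only for the fixed surface $M$.

\bl Glue the disc $\Omega=\{|z|\geqslant1\}\cup\{\infty\}$ to $M$ by
$z=e^{i\theta}$. The result is a closed Riemann surface $X$ of genus $q$ which
contains $M$ and $\Omega$ with their smooth and complex structures. We recall
why. The Cauchy--Riemann equation prescribes recursively all normal
derivatives of a function with boundary values $e^{i\theta}$. So Borel's lemma
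gives a smooth $\zeta$ on $M$ such that $\zeta|_\Gamma=e^{i\theta}$ and
$\bar\partial\zeta$ vanishes to infinite order on $\Gamma$. Together, $\zeta$
and $z$ form a chart on a two-sided collar of $\Gamma$. In this chart the
conformal structure has a smooth Beltrami coefficient, and isothermal
coordinates give the complex atlas. The same disc $\Omega$ turns $M'$ into
$X'$.

\bl Let $V_m$ be the space of meromorphic functions on $X$ whose only pole is
at $\infty$, of order at most $m$. Define $V'_m$ on $X'$ likewise. If $M'$ has
genus $q$, the Riemann--Roch theorem \cite[\S\S16--17]{F} gives
\begin{equation}\label{RR}
\dim V_m=\dim V'_m=m+1-q,\qquad m\geqslant2q.
\end{equation}
We identify these functions with their traces on $\Gamma$, and set
$$
B^s_m=\Big\{b\in H^s\ :\ b=\sum_{k\leqslant m}b_ke^{ik\theta}\Big\}.
$$
A smooth $b\in B^s_m$ extends to $\Omega$ as $\sum b_kz^k$. If $Db=0$, it also
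extends holomorphically to $M$, and the two extensions match by Morera's
theorem. Conversely, elements of $V_m$ have both extensions. Thus
\begin{equation}\label{ker}
V_m=\{b\in B^s_m\cap C^\infty(\Gamma)\ :\ Db=0\},
\end{equation}
and the same holds with primes.

\subsubsection*{Estimates}

\begin{lemma}\label{L1}
There is a constant $c$, depending only on $M$, such that
$$
{\rm dist}_{H^s}(b,V_m)\leqslant c\,\|Db\|_{H^{s-1}}
\qquad\text{for } s=1,2,\quad m\geqslant2q,\quad b\in B^s_m.
$$
\end{lemma}

\begin{proof}
By (\ref{RR}), $V_m$ contains a function with a pole of each exact order
$2q+1,\dots,m$. So we can move $b$ into $B^s_{2q}$ by subtracting an element
of $V_m$, which changes neither side. Since $V_{2q}\subset V_m$, it suffices
to treat $m=2q$.

The operator $T$ multiplies the negative modes by $2|k|$, and $b$ has at most
$2q+1$ other modes. Hence (\ref{TR}) yields
\begin{equation}\label{ell}
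\|b\|_{H^s}\leqslant C\big(\|Db\|_{H^{s-1}}+\|b\|_{H^{s-1}}\big).
\end{equation}
For the same reason, $Db=0$ implies $b\in H^{s+1}$, because $Tb=-Rb\in H^s$.
By iteration such a $b$ is smooth, so the kernel of $D$ in $B^s_{2q}$ is
$V_{2q}$.

If the lemma fails, there are unit vectors of $B^s_{2q}$, orthogonal to
$V_{2q}$, whose images under $D$ tend to zero in $H^{s-1}$. A subsequence
converges in $H^{s-1}$ by compact embedding, and then in $H^s$ by (\ref{ell}).
The limit is a unit vector that lies in $V_{2q}$ and is orthogonal to it, a
contradiction.
\end{proof}

\begin{lemma}\label{L2}\

{\rm i.} If $w$ is holomorphic on $M$, then
${\rm dist}_{H^2}(w|_\Gamma,V_m)\to0$ as $m\to\infty$.

{\rm ii.} Let $ct\leqslant1/2$, $M'\in\mathbb M_t$ and $m\geqslant2q$. For
each $v\in V_m$ there is $v'\in V'_m$ with
$\|v'-v\|_{H^1}\leqslant2ct\,\|v\|_{H^1}$.
\end{lemma}

\begin{proof}
i. Delete the modes $k>m$ from the Fourier series of $\eta=w|_\Gamma$. The
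resulting functions $\eta_m\in B^2_m$ tend to $\eta$ in $H^2$, so
$D\eta_m\to D\eta=0$ in $H^1$. Now apply Lemma \ref{L1}.

ii. Let $\Pi$ be the orthogonal projection of $H^1$ onto $V_m$. Each
$v'\in V'_m$ lies in $B^1_m$ and satisfies $Dv'=(\Lambda-\Lambda')v'$. By
Lemma \ref{L1} and (\ref{close}),
$$
\|v'-\Pi v'\|_{H^1}\leqslant ct\,\|v'\|_{H^1},\qquad\text{whence}\qquad
\|v'\|_{H^1}\leqslant2\,\|\Pi v'\|_{H^1}.
$$
So $\Pi:V'_m\to V_m$ is injective, and by (\ref{RR}) it is onto. Take the $v'$
with $\Pi v'=v$.
\end{proof}

\subsubsection*{Critical points}

\begin{lemma}\label{L3}
Suppose that $v\in V_m$ has no critical points on $M$. Then there is
$\delta>0$ with the following property: if $M'$ has genus $q$, $v'\in V'_m$
and $\|v'-v\|_{H^1}<\delta$, then $v'$ has no critical points on $M'$.
\end{lemma}

\begin{proof}
The divisor of a nonzero meromorphic $1$-form on $X$ or $X'$ has degree
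$2q-2$, see \cite[\S17]{F}. Choose $\rho>1$ so that all zeros of $dv$ lie in
the disc $\Omega_\rho=\{|z|>\rho\}\cup\{\infty\}$. In $\Omega$ we have
$v'-v=\sum_{k\leqslant m}b_kz^k$ with $|b_k|\leqslant\delta$. So, if $\delta$
is small,
$$
|\partial_z(v'-v)|\leqslant\delta\sum_{k\leqslant m}|k|\rho^{k-1}
<|\partial_zv|\qquad\text{on }|z|=\rho.
$$
By the argument principle, the function $dv'/dv$ has as many zeros as poles in
$\Omega_\rho$. Hence the part of the divisor of $dv'$ lying in $\Omega_\rho$
already has degree $2q-2$. Since $dv'$ has no poles in the rest of $X'$, it
has no zeros there.
\end{proof}

\section{Closeness of the images}\label{S4}

\subsubsection*{Hyperplane sections}

\begin{lemma}\label{L4}
Let $M_1,M_2,\dots$ be any surfaces. If holomorphic maps $\mE_j:M_j\to\C^n$
satisfy $\|\mE_j-\mE\|_{H^1(\Gamma)}\to0$, then
$d_H(\mE_j(M_j),\mE(M))\to0$.
\end{lemma}

\begin{proof}
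{\bf 1.}\ \ The traces converge uniformly, so by the maximum principle all
images lie in one closed ball. The nonempty compact subsets of this ball form
a compact space under $d_H$. Thus we may assume that $\mE_j(M_j)\to K$, and we
must show that $K=\mE(M)$. Both sets contain $\mE(\Gamma)$, so fix a point
$p\notin\mE(\Gamma)$. If $p\in K$, choose $p_j\in\mE_j(M_j)$ tending to $p$.
Otherwise put $p_j=p$.

\step2 Choose a complex linear form $\ell$ on $\C^n$ with $\ell(\mE-p)\ne0$ on
$\Gamma$. This is possible because the unsuitable forms fill a smooth family
of complex hyperplanes with one real parameter, which is a set of measure
zero. For large $j$, the functions $\ell(\mE_j-p_j)$ are uniformly bounded
away from zero on $\Gamma$.

Let $\xi_1,\dots,\xi_N$ be the images under $\mE$ of the zeros of
$\ell(\mE-p)$, repeated according to multiplicity ($N=0$ is allowed). Define
$\xi_{j,1},\dots,\xi_{j,N_j}$ in the same way from $\mE_j$ and $p_j$. For
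every polynomial $Q$ on $\C^n$, the residue theorem gives
$$
\sum_{r=1}^{N_j}Q(\xi_{j,r})
=\frac1{2\pi i}\int_\Gamma Q(\mE_j)\,
\frac{\ell(\partial_\theta\mE_j)}{\ell(\mE_j-p_j)}\,d\theta
\ \longrightarrow\
\frac1{2\pi i}\int_\Gamma Q(\mE)\,
\frac{\ell(\partial_\theta\mE)}{\ell(\mE-p)}\,d\theta
=\sum_{r=1}^{N}Q(\xi_r).
$$

\step3 The choice $Q=1$ shows that $N_j=N$ for large $j$. Along a subsequence,
$\xi_{j,r}\to\zeta_r\in K$ for each $r$, and then
$\sum Q(\zeta_r)=\sum Q(\xi_r)$ for all $Q$. Polynomials take arbitrary values
on a finite set, so the lists $(\zeta_r)$ and $(\xi_r)$ coincide up to order.
In particular, their points lie in both $K$ and $\mE(M)$.

If $p\in\mE(M)$, then $p$ is among the $\xi_r$, so $p\in K$. If $p\in K$, then
$p_j$ is among the $\xi_{j,r}$, so $p$ is among the $\zeta_r$ and
$p\in\mE(M)$.
\end{proof}

\subsubsection*{Completing the proof of Theorem \ref{T2}}

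\bl By Lemma \ref{L4}, the second inequality in (\ref{both}) follows from the
first one with a smaller $\varepsilon$. So it suffices to find an immersion
that satisfies the first.

Let $\mE=(w_1,\dots,w_n)$. By Lemma \ref{L2},\,i, we can fix $m\geqslant2q$
and $v_1,\dots,v_n\in V_m$ whose traces are as close as we wish in $H^2$ to
those of $w_1,\dots,w_n$. For all small $t$ and all $M'\in\mathbb M_t$, Lemma
\ref{L2},\,ii then gives a holomorphic map
$$
F=(v'_1,\dots,v'_n):M'\to\C^n,\qquad \|F-\mE\|_{H^1(\Gamma)}<\varepsilon.
$$

\bl Let $n=1$. The function $dv_1/dw_1$ is holomorphic on $M$ and equals
$\partial_\theta v_1/\partial_\theta w_1$ on $\Gamma$. Since
$H^2\subset C^1(\Gamma)$, we may choose $v_1$ above so that
$|dv_1/dw_1-1|<1$ on $\Gamma$. By the maximum principle this holds on $M$, so
$v_1$ has no critical points on $M$. By Lemma \ref{L3}, $\mE'=F$ is an
immersion for all $M'\in\mathbb M_t$ once
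$2ct\|v_1\|_{H^1}<\delta$.

\bl Let $n\geqslant2$, and take $f$ from (\ref{GN}). The image of the smooth
map $dF/df:M'\to\C^n$ has measure zero, because $2<2n$. For any vector $a$
outside this image, $\mE'=F-af$ is an immersion. If $a$ is small enough, then
$\|\mE'-\mE\|_{H^1(\Gamma)}<\varepsilon$ still holds.

\smallskip
{\it Theorem \ref{T2} is proved.}

\bl The immersion obtained here is in general not the particular map
$\beta'\mE$ constructed in \cite{BK}, and we claim no rate in Theorem
\ref{T2}. Lemma \ref{L4}, however, applies to every choice of holomorphic maps
whose traces converge in $H^1$. It can therefore also replace the estimates of
the Hausdorff distance in Sections 3 and 4 of \cite{BK}.

\end{document}
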